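\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hyperbolic closed geodesics and the stability conjecture]{Uniformly hyperbolic closed geodesics and the stability conjecture for manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Geodesic flow, conjugate points, hyperbolic set, Anosov flow, closing lemma, asymptotic cone}

\begin{abstract}
Let $(M,g)$ be a compact manifold without conjugate points, and suppose that the closure of the periodic orbits of its geodesic flow is hyperbolic. We prove that the flow is Anosov if the universal covering is quasi-convex, or if Busemann functions vary continuously, or if some asymptotic cone of $\pi_1(M)$ has a cut point. The metric is never perturbed. In the first two cases it is enough to control the periodic orbits that cross one open set.
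\end{abstract}

\maketitle

\section{Introduction}

A geodesic flow is $C^2$-structurally stable from Ma\~n\'e's viewpoint when its orbit structure survives all $C^2$-small conformal changes of the metric. Anosov flows have this property \cite{An}, and the stability conjecture asserts the converse. The model for a proof is Ma\~n\'e's work on diffeomorphisms \cite{Ma}. One first shows that the closure of the periodic orbits is hyperbolic, and then, with a closing lemma, that it contains all the recurrence. Lazrag, Rifford and Ruggiero \cite{LRR} carried out the first step for geodesic flows in every dimension. Contreras and Mazzucchelli \cite{CM} proved the conjecture for surfaces and Riemannian perturbations. For Finsler perturbations, see Knieper and Schulz \cite{KS}.

In the absence of conjugate points one may hope for more than the conjecture, namely that the second step needs no perturbation at all. This is the question raised by Ruggiero \cite{Ru}: \emph{if the closure of the periodic orbits is hyperbolic, must the flow be Anosov?} Partial answers appear in \cite{Ru} and in the work of Rifford and Ruggiero \cite{RR}, for instance for surfaces and for visibility manifolds. The closest result to ours is due to Potrie and Ruggiero \cite[Theorem 1.1]{PR}. They prove the stability conjecture for manifolds without conjugate points whose universal covering is quasi-convex \emph{and} has divergent geodesic rays. Stability enters their proof only through \cite{LRR}, so they also answer the question under these two hypotheses.

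We show that the divergence of rays can be dropped, and that both hypotheses can be traded for a mild condition on the fundamental group. Throughout the article $(M,g)$ is a compact, connected $C^\infty$ Riemannian manifold without boundary, of dimension $n\geq 2$. The terms in the next statement are defined in Section \ref{s:prelim}. Roughly, a vector is confined when the geodesics parallel to it do not reach every distance.

\begin{theorem}\label{main}
Let $(M,g)$ have no conjugate points, and assume at least one of the following conditions:
\begin{enumerate}
\item[(a)] the universal covering is quasi-convex;
\item[(b)] the Busemann function $b^\theta$ depends continuously on the vector $\theta$;
\item[(c)] some asymptotic cone of $\pi_1(M)$ has a cut point;
\item[(d)] the set of confined vectors is not null for the Liouville measure.
\end{enumerate}
Then the following are equivalent:
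\begin{enumerate}
\item[(i)] the geodesic flow is Anosov;
\item[(ii)] it is $C^2$-structurally stable from Ma\~n\'e's viewpoint;
\item[(iii)] the closure of the set of its periodic orbits is hyperbolic.
\end{enumerate}
\end{theorem}

The content of the theorem is that (iii), a property of the single metric $g$, implies (i). Case (a) contains \cite[Theorem 1.1]{PR}. Condition (b) is the continuity of horospheres, which \cite{PR} derives from the divergence of rays. Condition (c) does not involve the metric, and it leads to the following consequence.

\begin{corollary}\label{topological}
Statements (i), (ii) and (iii) are equivalent for every metric without conjugate points on $M$ in each of these cases:
\begin{enumerate}
\item $\pi_1(M)$ contains a Morse element, or a subgroup isomorphic to $\ZZ^2$;
\item $M$ admits some metric of nonpositive curvature;
\item $n\leq 3$.
\end{enumerate}
\end{corollary}

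Morse elements exist in all acylindrically hyperbolic groups \cite{Si}. In cases (a) and (b) we can also localize the dynamical hypothesis.

\begin{theorem}\label{local}
Let $(M,g)$ have no conjugate points and satisfy (a) or (b). Let $U$ be an open subset of the unit tangent bundle that meets a periodic orbit, and let $\Lambda_U$ be the closure of the union of the periodic orbits that meet $U$. If $\Lambda_U$ is hyperbolic, then the geodesic flow is Anosov.
\end{theorem}

We do not answer Ruggiero's question in full. A counterexample would have to violate all of (a)--(d). No asymptotic cone of its fundamental group could have a cut point, although all centralizers of nontrivial elements would be cyclic (Corollary \ref{centralizer}), and almost every geodesic would have parallels at every distance. We have not been able to exclude this situation.

Let us outline the method. The proof in \cite{PR} builds a local product structure from the horospherical foliations and applies the Lefschetz fixed point theorem. In our setting horospheres need not form foliations, and we argue variationally. The basic tool is a global property of hyperbolic sets that requires none of (a)--(d). Given an invariant set $\Lambda$, a \emph{$\Lambda$-geodesic} is a geodesic of the universal covering whose tangent vectors project into $\Lambda$.

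\begin{theorem}\label{visibility}
Let $(M,g)$ have no conjugate points and let $\Lambda$ be a compact invariant hyperbolic set. For every $\delta>0$ there is $C>0$ with the following property. Let $\gamma$ be a $\Lambda$-geodesic, let $R\geq 1$, and let $x,y$ be within distance $R$ of $\gamma$. Then every point of the segment $[x,y]$ at distance at least $CR$ from both $x$ and $y$ is within distance $\delta$ of $\gamma$.
\end{theorem}

To prove it we treat a thin tube around $\gamma$ as an obstacle. Uniqueness of geodesics forces a shortest path outside the tube to touch it at bounded intervals, and so to waste a fixed proportion of its length. Because the estimate is linear in $R$, we do not need closed geodesics that approximate a given orbit in the unit tangent bundle. It is enough that they pass within distance $o(r)$ of the ends of a segment of length $r$.

We find such closed geodesics as local minima of displacement functions. The use of these functions without conjugate points goes back to Croke and Schroeder \cite{CS}. Our closing lemmas are modelled on the closing of rank one geodesics in nonpositive curvature (Eberlein and Ballmann, see \cite{Ba}) and on minimization behind a barrier as in Mather's theory \cite{Mat}. The action of sequences of deck transformations on a cone with cut points comes from Dru\c tu and Sapir \cite{DS}.

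Section \ref{s:prelim} fixes the terminology. Sections \ref{s:hyp} and \ref{s:tube} contain the proof of Theorem \ref{visibility}. Sections \ref{s:cut} and \ref{s:closing} give two independent constructions of closed geodesics, and Section \ref{s:proofs} completes the proofs.

\section{Preliminaries}\label{s:prelim}

From now on $(M,g)$ has no conjugate points. We write $\tM$ for the universal covering, $d$ for its distance, $\Gamma=\pi_1(M)$ for the deck group, and $P:T_1\tM\to T_1M$ for the induced covering of unit tangent bundles. Both geodesic flows are denoted by $\phi_t$. A vector $\theta\in T_1\tM$ has foot point $p_\theta$, opposite vector $-\theta$, and geodesic $\gamma_\theta$. Closed balls and spheres in $\tM$ are written $B_R(p)$ and $S_R(p)$.

Geodesics have unit speed, and are defined on $\RR$ unless we call them segments or rays. The exponential maps of $\tM$ are diffeomorphisms. Hence geodesics of $\tM$ are isometric embeddings, spheres are connected, and two points $x,y$ are joined by a unique segment $[x,y]$, which depends continuously on them. Since $M$ is compact, any sequence in $T_1\tM$ has a convergent subsequence after applying deck transformations.

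\subsection{Displacement functions and axes}

For $a\in\Gamma\setminus\{1\}$ put $d_a(x)=d(x,ax)$. Let $\beta_{a,x}:\RR\to\tM$ be the broken geodesic $\bigcup_{k\in\ZZ}a^k[x,ax]$, parametrized by arc length with $\beta_{a,x}(0)=x$. If it is a geodesic, it is called an \emph{axis} of $a$. Axes project to closed geodesics. Every $a\neq1$ has an axis, obtained by lifting a shortest loop in its free homotopy class.

\begin{lemma}\label{axis}
Every point $w$ of $\beta_{a,x}$ satisfies $d_a(w)\leq d_a(x)$. If $x$ is a local minimum of $d_a$, then $\beta_{a,x}$ is an axis.
\end{lemma}

\begin{proof}
The arc of $\beta_{a,x}$ from $w$ to $aw$ has length $d_a(x)$, which gives the inequality. If there is a corner at $ax$, the inequality is strict for all $w$ in the interior of $[x,ax]$, and $x$ is not a local minimum.
\end{proof}

\subsection{Busemann functions and parallel geodesics}

The Busemann function of $\theta\in T_1\tM$ is
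$$b^\theta(x)=\lim_{t\to+\infty}\big(d(x,\gamma_\theta(t))-t\big).$$
The limit is uniform on compact sets, and $b^\theta$ is $1$-Lipschitz. Moreover,
\begin{equation}\label{e:bus}
b^\theta(\gamma_\theta(t))=-t,\qquad b^{\phi_t\theta}=b^\theta+t,\qquad b^{a\theta}(ax)=b^\theta(x)\quad (a\in\Gamma).
\end{equation}
We put $H_\theta=\{b^\theta=0\}$. Spaces of functions on $\tM$ carry the topology of uniform convergence on compact sets; this is the topology meant in (b).

A $1$-Lipschitz curve $c$ is \emph{calibrated} by a $1$-Lipschitz function $f$ if $f(c(t))+t$ is constant. Such a curve minimizes length, so it is part of a geodesic.

\begin{lemma}\label{calibrated}
If a geodesic $c$ is calibrated by $b^\theta$, then the segments $[c(0),\gamma_\theta(t)]$ converge to $c|_{[0,\infty)}$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Any limit ray $r$ of these segments is calibrated by $b^\theta$. So $c|_{(-\infty,0]}$ followed by $r$ is calibrated too, and is therefore a geodesic.
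\end{proof}

\begin{definition}
A geodesic is \emph{parallel} to $\gamma_\theta$ if it is calibrated by both $b^\theta$ and $-b^{-\theta}$. Let $Z(\theta)$ be the set of points of $H_\theta$ that lie on a geodesic parallel to $\gamma_\theta$. The vector $\theta$ is \emph{confined} if $Z(\theta)\cap S_R(p_\theta)=\emptyset$ for some $R>0$.
\end{definition}

In particular $\theta$ is confined whenever $Z(\theta)$ is bounded. By Lemma \ref{calibrated}, the two halves of a geodesic $c$ parallel to $\gamma_\theta$ are the limits of $[c(0),\gamma_\theta(\pm t)]$ as $t\to+\infty$.

\subsection{Quasi-convexity and asymptotic cones}

As in \cite{PR}, we call $\tM$ \emph{quasi-convex} if there are constants $K_1,K_2$ such that the Hausdorff distance between any two segments $[x_1,y_1]$ and $[x_2,y_2]$ is at most
$$K_1\max\{d(x_1,x_2),d(y_1,y_2)\}+K_2.$$

Fix $o\in\tM$, a non-principal ultrafilter $\omega$ on $\mathbb N$, and numbers $r_i>0$ with $\lim_\omega r_i=\infty$. The corresponding \emph{asymptotic cone} $\cC$ consists of the sequences $(x_i)$ in $\tM$ with $\lim_\omega d(o,x_i)/r_i<\infty$. The distance is $\lim_\omega d(x_i,y_i)/r_i$, and sequences at distance zero are identified. The limit of the segments $[x_i,y_i]$ is a geodesic segment of $\cC$, so $\cC$ is a geodesic space. The group $G$ of sequences $(a_i)$ in $\Gamma$ with $\lim_\omega d(o,a_io)/r_i<\infty$ acts on $\cC$ transitively by isometries. The asymptotic cones of $\Gamma$ are bi-Lipschitz equivalent to these spaces.

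A point $p\in\cC$ \emph{separates} $x$ from $y$ if $x$ and $y$ lie in different components of $\cC\setminus\{p\}$. These components are path connected. We call $p$ a \emph{cut point} if it separates some pair. By transitivity, if one point is a cut point then all are.

An element of infinite order is \emph{Morse} if quasi-geodesics with endpoints on the cyclic group it generates stay near that group, within a distance depending only on their constants. If $\Gamma$ has a Morse element, then all its asymptotic cones have cut points \cite{DMS}.

\section{Hyperbolic sets and the geodesic segments close to them}\label{s:hyp}

A compact invariant set $\Lambda\subset T_1M$ is \emph{hyperbolic} if, along $\Lambda$, the tangent bundle splits invariantly into the flow direction, a uniformly contracted bundle and a uniformly expanded bundle. The flow is \emph{Anosov} if $T_1M$ is hyperbolic. It is \emph{$C^2$-structurally stable from Ma\~n\'e's viewpoint} if it is orbit equivalent to the geodesic flow of $e^ug$ for all smooth $u$ in some $C^2$-neighborhood of $0$. Besides the stable manifold theorem, we use three known results.

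\begin{theorem}[\cite{LRR}; see {\cite[Theorem 3.7]{PR}}]\label{t:LRR}
If the geodesic flow is $C^2$-structurally stable from Ma\~n\'e's viewpoint, then the closure of its periodic orbits is hyperbolic.
\end{theorem}

\begin{theorem}[Expansivity, see \cite{FH}]\label{t:exp}
Let $\Lambda$ be hyperbolic. For each $\tau>0$ there is $\delta>0$ such that, if the orbits of $\theta\in\Lambda$ and $\eta\in T_1M$ are $\delta$-close at all times $t\in\RR$, then $\eta=\phi_s\theta$ with $|s|\leq\tau$.
\end{theorem}

\begin{theorem}\label{t:BR}
If the closure of the periodic orbits is hyperbolic and has positive Liouville measure, then the flow is Anosov.
\end{theorem}

For the last statement, recall that a hyperbolic closure of periodic orbits is a finite union of basic sets \cite{FH}. By Bowen and Ruelle \cite[Corollary 5.7]{BR}, a basic set of positive volume of a $C^2$ flow is a component of the manifold.

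In this section and the next we fix a hyperbolic set $\Lambda$. All constants are independent of the $\Lambda$-geodesic $\gamma$, and $d(x,\gamma)$ is the distance from $x$ to its image. Note that deck transformations preserve the family of $\Lambda$-geodesics, and that limits of $\Lambda$-geodesics are $\Lambda$-geodesics.

\begin{lemma}\label{isolation}
There is $\delta_0\in(0,1)$ such that, for every $\Lambda$-geodesic $\gamma$:
\begin{enumerate}
\item a geodesic that stays within distance $\delta_0$ of $\gamma$ has the same image as $\gamma$;
\item for each $\rho>0$ there is $L\geq1$ such that, if a segment of length at least $L$ stays within distance $\delta_0$ of $\gamma$, then its midpoint is at distance less than $\rho$ from $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a geodesic as in (1). Both $c$ and $\gamma$ are isometric embeddings of $\RR$. So, after shifting and possibly reversing the parameter of $c$, we have $d(c(t),\gamma(t))\leq 9\delta_0$ for all $t$. The vector $c'(t)$ is a uniformly continuous function of the pair $(c(t),c(t+1))$. Hence the two orbits are uniformly close in $T_1\tM$ when $\delta_0$ is small. Theorem \ref{t:exp}, with $\tau$ small compared to the injectivity radius of $M$, gives (1).

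If (2) failed, we could move the midpoints into a compact set by deck transformations and pass to a limit. The limit would contradict (1).
\end{proof}

\begin{lemma}\label{trapping}
For each $\delta\in(0,\delta_0]$ there is $\eps\in(0,\delta)$ such that a segment whose endpoints are within distance $\eps$ of a $\Lambda$-geodesic $\gamma$ stays within distance $\delta$ of $\gamma$.
\end{lemma}

\begin{proof}
Suppose not. For all large $i$ there are a $\Lambda$-geodesic $\gamma_i$ and a segment with endpoints within $1/i$ of $\gamma_i$ that leaves its $\delta$-neighborhood. Slide the endpoints to their nearest points on $\gamma_i$. The segment moves continuously and ends up inside $\gamma_i$. So at some moment we have a segment $c_i$, with endpoints within $1/i$ of $\gamma_i$, such that
$$\max_t d(c_i(t),\gamma_i)=d(c_i(0),\gamma_i)=\delta.$$
Apply deck transformations and pass to a limit. We get a $\Lambda$-geodesic $\gamma$, a geodesic $c$ with $d(c(0),\gamma)=\delta$, and a closed interval $I\ni0$ such that $c|_I$ stays within $\delta$ of $\gamma$. The finite endpoints of $I$ are mapped into $\gamma$.

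The interval $I$ is not bounded, by uniqueness of segments. It is not $\RR$, by Lemma \ref{isolation}(1). So it is a half-line. Reparametrize so that $I=[0,\infty)$ and $c(0)=\gamma(0)$. By Lemma \ref{isolation}(2), $d(c(t),\gamma)\to0$ as $t\to+\infty$. After reversing $\gamma$ if necessary, this gives $d(c(t_k),\gamma(t_k))\to0$ for some $t_k\to+\infty$. Then
$$t_k+1=d(c(-1),c(t_k))\leq d(c(-1),\gamma(1))+(t_k-1)+o(1).$$
Hence $d(c(-1),\gamma(1))\geq 2$, and $c|_{[-1,0]}$ followed by $\gamma|_{[0,1]}$ has no corner. So $c=\gamma$, which is impossible since $c$ has a point at distance $\delta$ from $\gamma$.
\end{proof}

\section{Shortest paths outside a tube}\label{s:tube}

In this section we prove Theorem \ref{visibility}. It suffices to treat $\delta\leq\delta_0$. Take $\eps$ from Lemma \ref{trapping}, and take $L$ from Lemma \ref{isolation}(2) with $\rho=\eps$. For a $\Lambda$-geodesic $\gamma$ consider the open tube
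$$\cT=\{x\in\tM:\ d(x,\gamma)<\eps\}.$$
The two lemmas give the following property.
\begin{enumerate}
\item[$(*)$] A segment of length at least $L$ whose endpoints are at distance $\eps$ from $\gamma$ meets $\cT$.
\end{enumerate}

\begin{proposition}\label{obstacle}
There is $\kappa\in(0,1)$ such that, if $p,q$ are at distance $\eps$ from $\gamma$ and are joined by a path of length $\ell$ in $\tM\setminus\cT$, then
$$d(p,q)\leq(1-\kappa)\ell+1.$$
\end{proposition}

\begin{proof}
We first claim that there is $\mu\in(0,1]$ with the following property. If a path in $\tM\setminus\cT$ has length in $[L,2L]$ and its endpoints are at distance $\eps$ from $\gamma$, then its length exceeds the distance between its endpoints by at least $\mu$. Otherwise we take a sequence of such paths, for varying $\Lambda$-geodesics, whose excess tends to zero. After deck transformations a subsequence converges to a geodesic segment that violates $(*)$.

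Now we may assume that the given path $\sigma:[0,\ell]\to\tM\setminus\cT$ is a shortest one from $p$ to $q$ in this closed set, parametrized by arc length. A shortest one exists by the Arzel\`a--Ascoli theorem. The set
$$J=\{t:\ d(\sigma(t),\gamma)=\eps\}$$
is closed and contains $0$ and $\ell$. On each component of $[0,\ell]\setminus J$ the path is locally minimizing in $\tM$, so it is a geodesic segment. By $(*)$ this component has length less than $L$. Therefore $J$ meets every closed subinterval of $[0,\ell]$ of length $L$.

It follows that we can choose $0=t_0<t_1<\dots<t_m$ in $J$ with $L\leq t_{j+1}-t_j\leq 2L$ and $\ell-t_m<2L$. In particular $m\geq \ell/(2L)-1$. The claim applies to each $\sigma|_{[t_j,t_{j+1}]}$, and the triangle inequality gives
$$d(p,q)\leq\ell-m\mu\leq\Big(1-\frac{\mu}{2L}\Big)\ell+1. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{visibility}]
Consider first a segment of length $D$ that is disjoint from $\cT$ and has its endpoints within $R$ of $\gamma$. From each endpoint follow a shortest path to $\gamma$, and stop at distance $\eps$ from $\gamma$. We obtain a path in $\tM\setminus\cT$ of length at most $D+2R$ whose ends are at least $D-2R$ apart. Proposition \ref{obstacle} gives $D-2R\leq(1-\kappa)(D+2R)+1$. Hence
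\begin{equation}\label{e:short}
D\leq 5R/\kappa .
\end{equation}

Put $C=6/\kappa$, and let $z\in[x,y]$ be at distance at least $CR$ from $x$ and from $y$. By \eqref{e:short}, $[x,y]$ meets $\cT$. Let $x'$ and $y'$ be its first and last points within distance $\eps$ of $\gamma$. Either $x'=x$, or $[x,x']$ is disjoint from $\cT$. In both cases $d(x,x')\leq5R/\kappa$, and likewise $d(y,y')\leq 5R/\kappa$. So $z\in[x',y']$, and $d(z,\gamma)\leq\delta$ by Lemma \ref{trapping}.
\end{proof}

\begin{corollary}\label{unique}
Let $\gamma$ be a $\Lambda$-geodesic. A geodesic $c$ that stays at bounded distance from $\gamma$, or that is parallel to $\gamma$, has the same image as $\gamma$.
\end{corollary}

\begin{proof}
In the first case, apply Theorem \ref{visibility} to $[c(-t),c(t)]$ with $t\to\infty$ and $\delta$ arbitrary. In the second case, the halves of $c$ are limits of the segments $[c(0),\gamma(\pm t)]$. By Theorem \ref{visibility} these lie in a fixed neighborhood of $\gamma$, so the first case applies.
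\end{proof}

The next corollary is the form in which Theorem \ref{visibility} will be used. We write $-\Lambda$ for the set of vectors opposite to those of $\Lambda$.

\begin{corollary}\label{recognition}
Let $c$ be a geodesic. Let $s_i<u_i<t_i$ and $R_i\geq1$ satisfy
$$\min\{u_i-s_i,\,t_i-u_i\}/R_i\longrightarrow\infty.$$
Suppose that for each $i$ some $\Lambda$-geodesic $\gamma_i$ passes within distance $R_i$ of both $c(s_i)$ and $c(t_i)$. Then the distance from $P(c'(u_i))$ to $\Lambda\cup(-\Lambda)$ tends to zero.
\end{corollary}

\begin{proof}
By Theorem \ref{visibility}, the distances from $c(u_i)$ and $c(u_i+1)$ to $\gamma_i$ tend to zero. So $c'(u_i)$ approaches a unit vector tangent to $\gamma_i$.
\end{proof}

\begin{corollary}\label{centralizer}
If $\Lambda$ contains all periodic orbits, then the centralizer of every $a\in\Gamma\setminus\{1\}$ is infinite cyclic.
\end{corollary}

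\begin{proof}
Let $\gamma$ be an axis of $a$. If $h$ commutes with $a$, then $h\gamma$ is also an axis of $a$, so it stays at bounded distance from $\gamma$. By Corollary \ref{unique}, $h$ preserves $\gamma$. Thus the centralizer acts freely and properly discontinuously by isometries on a line.
\end{proof}

\section{Closed geodesics through cut points of an asymptotic cone}\label{s:cut}

No hyperbolicity is assumed in this section. We fix an asymptotic cone $\cC$ with a cut point, and keep the notation $o,\omega,r_i,G$ of Section \ref{s:prelim}. The goal is the following coarse closing lemma.

\begin{proposition}\label{coarse}
Let $x=(x_i)$ and $y=(y_i)$ be distinct points of $\cC$. There are axes $\gamma_i$ of elements of $\Gamma$ such that
$$\lim\nolimits_\omega d(x_i,\gamma_i)/r_i=\lim\nolimits_\omega d(y_i,\gamma_i)/r_i=0.$$
\end{proposition}

\subsection{The stabilizer of a cut point}

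We need to know that $G$ can turn the cone around a cut point. Statements of this kind appear in \cite[Section 6]{DS}. We give a direct proof by counting.

\begin{lemma}\label{turn}
For $p\in\cC$, no component of $\cC\setminus\{p\}$ is invariant under the stabilizer of $p$ in $G$.
\end{lemma}

\begin{proof}
By transitivity we may take $p$ to be the constant sequence $o$. Suppose that a component $K$ is invariant, and fix $z=(z_i)\in K$.

\smallskip
\emph{Step 1. There is $\eps>0$ such that, whenever $h\in G$ and $d(p,hp)<\eps$, the points $z$ and $hz$ are joined by a path that stays at distance at least $\eps$ from $p$.}

Say that $h\in\Gamma$ is \emph{$(m,i)$-good} if $z_i$ and $hz_i$ are joined by a path of length at most $mr_i$ that stays at distance at least $r_i/m$ from $o$. Let $A_m$ be the set of $i$ for which some $h\in\Gamma$ with $d(o,ho)\leq r_i/m$ is not $(m,i)$-good. These sets decrease with $m$.

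Assume that $A_m\in\omega$ for every $m$. Let $m(i)$ be the largest $m\leq i$ with $i\in A_m$. It is defined for $\omega$-almost every $i$, and $\lim_\omega m(i)=\infty$. Choose $h_i$ witnessing that $i\in A_{m(i)}$. Then $h=(h_i)$ fixes $p$, so $z$ and $hz$ are joined by a path in $K$. This path stays at some distance $3\lambda>0$ from $p$. Choose a finite chain of points on it, from $z$ to $hz$, with steps shorter than $\lambda$, and join their representatives in $\tM$ by segments. This shows that $h_i$ is $(m_0,i)$-good for a fixed $m_0$ and $\omega$-almost every $i$, contrary to the choice of $h_i$.

So $A_m\notin\omega$ for some $m$. Step 1 follows with $\eps=1/m$, by taking limits of the paths in the definition of goodness.

\smallskip
\emph{Step 2. A ball is mapped injectively into a thin neighborhood of a segment.}

Since $p$ is a cut point, there is $q\notin K$ with $0<\rho:=d(p,q)<\eps/3$. Write $q=up$ with $u=(u_i)\in G$, and put $q_i=u_io$. Let $v\in G$ satisfy $d(vp,q)\leq\rho/2$, and let $h=vu^{-1}$. Then $hq=vp$ and $d(hp,hq)=\rho$, so $d(p,hp)\leq5\rho/2<\eps$.

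The point $p$ separates $q$ from $z$, so $hp$ separates $hq$ from $hz$. A geodesic from $hq$ to $q$ has length at most $\rho/2$ and therefore misses $hp$. The path from $hz$ to $z$ given by Step 1 also misses $hp$. Hence $hp$ separates $q$ from $z$, and so it lies on the limit of the segments $[q_i,z_i]$.

This holds for all such $v$. Consequently, for each $\eta>0$ and $\omega$-almost every $i$, every $v\in\Gamma$ satisfies
$$d(vo,q_i)\leq\rho r_i/2\quad\Longrightarrow\quad d\big(vu_i^{-1}o,\,[q_i,z_i]\big)\leq\eta r_i .$$
Let $N(R)$ be the number of $a\in\Gamma$ with $d(o,ao)\leq R$, and let $D=d(q,z)$. For $\omega$-almost every $i$, the $\eta r_i$-neighborhood of $[q_i,z_i]$ is covered by at most $D/\eta+2$ balls of radius $3\eta r_i$ centered on the orbit $\Gamma o$. Since $v\mapsto vu_i^{-1}$ is injective, we get
\begin{equation}\label{e:upper}
N(\rho r_i/2)\leq(D/\eta+2)\,N(3\eta r_i).
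\end{equation}

\smallskip
\emph{Step 3. Growth is at least quadratic at every scale.}

Let $s\geq\operatorname{diam}M$ and $k\in\mathbb N$. For $0\leq j\leq k$, the sphere $S_{5js}(o)$ is connected and has two points at distance $10js$. So it contains $2j+1$ points at mutual distances at least $5s$. In total we get $(k+1)^2$ such points in $B_{5ks}(o)$. Move each of them by at most $s$ to a point of $\Gamma o$. The balls of radius $s$ around the new points are disjoint, and so
$$N((5k+2)s)\geq(k+1)^2N(s).$$
Take $\eta=\rho/(6(5k+2))$ and $s=3\eta r_i$. Comparing with \eqref{e:upper} gives
$$(k+1)^2\leq 6(5k+2)D/\rho+2,$$
which is false for large $k$.
\end{proof}

\subsection{Minimizing the displacement near a cut point}

\begin{proof}[Proof of Proposition \ref{coarse}]
Choose $a=(a_i)\in G$ with $ax=y$. Then $ay\neq y$. If $ay$ lies in the same component of $\cC\setminus\{y\}$ as $x$, compose $a$ with an element that fixes $y$ and moves this component (Lemma \ref{turn}). So we may assume that $y$ separates $x$ from $ay$. Applying $a^{-1}$, we see that $x$ separates $a^{-1}x$ from $y$.

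Let $\rho=d(x,y)/3$. We claim that if $d(z,x)\leq\rho$, then every path from $z$ to $az$ passes through $x$ or $y$. Suppose that a path avoids both. Since $d(az,y)\leq\rho$, we can continue it from $az$ to $y$ avoiding $x$. Thus $z$ and $y$ lie in the same component of $\cC\setminus\{x\}$. In the same way, $az$ and $x$ lie in the same component of $\cC\setminus\{y\}$. Applying $a^{-1}$, we find that $z$ and $a^{-1}x$ lie in the same component of $\cC\setminus\{x\}$. This is a contradiction, because $x$ separates $a^{-1}x$ from $y$.

For $\omega$-almost every $i$ we have $a_i\neq1$. Let $z_i$ minimize $d_{a_i}$ on the ball $B_{\rho r_i}(x_i)$. By the claim, the limit of the segments $[z_i,a_iz_i]$ contains $x$ or $ax$. In either case there are points $w_i$ on the broken geodesics $\beta_{a_i,z_i}$ with $\lim_\omega d(w_i,x_i)/r_i=0$.

For $\omega$-almost every $i$, the point $w_i$ is interior to the ball, and $d_{a_i}(w_i)\leq d_{a_i}(z_i)$ by Lemma \ref{axis}. So $w_i$ is a local minimum of $d_{a_i}$ and lies on an axis $\gamma_i$ of $a_i$. This axis also contains $a_iw_i$, and the sequence $(a_iw_i)$ represents $y$.
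\end{proof}

\section{A closing lemma for confined vectors}\label{s:closing}

Busemann functions always depend measurably on the vector. Along well chosen returns this is a sufficient substitute for continuity.

\begin{definition}
A vector $\theta\in T_1\tM$ is \emph{regular} if there are $T_i\to+\infty$ and $a_i\in\Gamma$ such that the vectors $\theta_i=a_i^{-1}\phi_{T_i}\theta$ satisfy
$$\theta_i\to\theta,\qquad b^{\theta_i}\to b^\theta,\qquad b^{-\theta_i}\to b^{-\theta}.$$
\end{definition}

\begin{lemma}\label{lusin}
Liouville almost every vector is regular.
\end{lemma}

\begin{proof}
The map $\theta\mapsto(b^\theta,b^{-\theta})$ is a pointwise limit of continuous maps into a separable metrizable space, so it is Borel. By Lusin's theorem, $T_1\tM$ is covered up to a null set by countably many compact sets $E$ on which this map is continuous and $P$ is injective. Apply the Poincar\'e recurrence theorem to the sets $P(E\cap V)$, where $V$ runs through a countable basis of open sets. It follows that almost every $\theta\in E$ has returns $\theta_i\in E$ converging to $\theta$.
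\end{proof}

\begin{proposition}\label{closing}
Let $\theta$ be regular, with $T_i,a_i$ as above, and let $p=p_\theta$. Suppose that $Z(\theta)\cap S_R(p)=\emptyset$. Then, along a subsequence, the elements $a_i$ have axes $\gamma_i$ that converge to a geodesic $c$ parallel to $\gamma_\theta$, with $c(0)\in H_\theta\cap B_R(p)$.

If in addition the $\gamma_i$ are $\Lambda$-geodesics for a hyperbolic set $\Lambda$ and all large $i$, then $P(\theta)\in\Lambda\cup(-\Lambda)$.
\end{proposition}

\begin{proof}
Let $f$ be either of the functions $b^\theta$ and $-b^{-\theta}$. By \eqref{e:bus} and regularity,
\begin{equation}\label{e:almost}
f_i:=f\circ a_i+T_i\longrightarrow f .
\end{equation}
Also $d(a_ip,\gamma_\theta(T_i))\to0$, so $d_{a_i}(p)=T_i+o(1)$.

\smallskip
\emph{Claim. If $x_i\to x$ and $d_{a_i}(x_i)\leq T_i+o(1)$, then every limit of the broken geodesics $\beta_i=\beta_{a_i,x_i}$ is a geodesic parallel to $\gamma_\theta$.}

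Put $\ell_i=d_{a_i}(x_i)$. By \eqref{e:almost}, $f(x_i)-f(a_ix_i)=T_i+o(1)$. As $f$ is $1$-Lipschitz, it follows that $\ell_i=T_i+o(1)$, and that the nondecreasing function $f(\beta_i(t))+t$ varies by $o(1)$ on $[0,\ell_i]$. Since $a_i\beta_i(t)=\beta_i(t+\ell_i)$, the function $f_i(\beta_i(t))+t$ varies by $o(1)$ on $[-\ell_i,0]$. By \eqref{e:almost} again, any limit curve is calibrated by $f$ on both half-lines, hence on $\RR$. This holds for both choices of $f$, and the claim follows.

\smallskip
Let $z_i$ minimize $d_{a_i}$ on the compact set $\Omega=H_\theta\cap B_R(p)$. Then $d_{a_i}(z_i)\leq d_{a_i}(p)=T_i+o(1)$. Pass to a subsequence such that $z_i\to z$ and $\beta_{a_i,z_i}\to c$. By the claim, $c$ is parallel to $\gamma_\theta$. So $z\in Z(\theta)$, and therefore $d(p,z)<R$.

We show that $z_i$ is a local minimum of $d_{a_i}$ in $\tM$ for large $i$. If not, then along a subsequence there are $x_i\to z$ with $d_{a_i}(x_i)<d_{a_i}(z_i)$. By the claim we may assume that $\beta_{a_i,x_i}$ converges to a geodesic $\hat c$ with $\hat c(0)=z$ and $b^\theta(\hat c(t))=-t$. Fix $0<\tau<R-d(p,z)$. For large $i$ the function $b^\theta\circ\beta_{a_i,x_i}$ changes sign on $[-\tau,\tau]$, so $\beta_{a_i,x_i}$ contains a point $w_i\in\Omega$. Lemma \ref{axis} gives
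$$d_{a_i}(w_i)\leq d_{a_i}(x_i)<d_{a_i}(z_i),$$
contrary to the choice of $z_i$. Hence $\gamma_i=\beta_{a_i,z_i}$ is an axis for large $i$. This proves the first assertion.

For large $i$ the axis $\gamma_i$ passes within $R+1$ of both $\gamma_\theta(0)$ and $\gamma_\theta(T_i)$, because it contains $z_i$ and $a_iz_i$. For each $j$ choose $i(j)\geq j$ with $T_{i(j)}\geq2T_j$. Apply Corollary \ref{recognition} with the times $0<T_j<T_{i(j)}$. It shows that $P(\phi_{T_j}\theta)=P(\theta_j)$ approaches $\Lambda\cup(-\Lambda)$. Since $\theta_j\to\theta$, the second assertion follows.
\end{proof}

Conditions (a) and (b) are used only in the next lemma, which produces confined vectors near a hyperbolic set.

\begin{lemma}\label{semicont}
Assume (a) or (b). Let $\Lambda$ be hyperbolic, $P(\theta)\in\Lambda$ and $\eta_i\to\theta$. If $c_i$ is parallel to $\gamma_{\eta_i}$ and $c_i(0)\in H_{\eta_i}\cap B_1(p_{\eta_i})$, then $c_i'(0)\to\theta$.
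\end{lemma}

\begin{proof}
Let $c$ be the limit of a subsequence of $(c_i)$. Under (b), $c$ is parallel to $\gamma_\theta$. Under (a), the segments $[c_i(0),\gamma_{\eta_i}(\pm t)]$ stay within $K_1+K_2$ of $\gamma_{\eta_i}$. Then so does $c_i$, by Lemma \ref{calibrated}, and hence $c$ stays within $K_1+K_2$ of $\gamma_\theta$.

In both cases Corollary \ref{unique} gives $c(t)=\gamma_\theta(h(t))$ for an isometry $h$ of $\RR$. For each $t$ we have $d\big(c_i(t),\gamma_{\eta_i}(h(t))\big)\to0$, while $b^{\eta_i}$ takes the values $-t$ and $-h(t)$ at these two points. So $h(t)=t$ and $c=\gamma_\theta$.
\end{proof}

\section{The proof of the main theorem and of its consequences}\label{s:proofs}

We begin with the local statement, which contains two of the four cases of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{local}]
Write $\Lambda=\Lambda_U$, and let $\theta\in T_1\tM$ project to a periodic vector in $U$. Choose an open set $V\ni\theta$ such that $P(V)\subset U$ and the foot points of $V$ lie in $B_{1/4}(p_\theta)$. By Lemma \ref{semicont} there is an open set $W$, with $\theta\in W\subset V$, that has the following property: if $\eta\in W$ and $c$ is parallel to $\gamma_\eta$ with $c(0)\in H_\eta\cap B_1(p_\eta)$, then $c'(0)\in V$. In particular $Z(\eta)\cap S_1(p_\eta)=\emptyset$ for all $\eta\in W$.

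Let $\eta\in W$ be regular, and apply Proposition \ref{closing} with $R=1$. The axes $\gamma_i$ converge to a geodesic $c$ with $c'(0)\in V$. For large $i$ they therefore project to periodic orbits that meet $U$, so they are $\Lambda$-geodesics. Hence $P(\eta)\in\Lambda\cup(-\Lambda)$. Regular vectors are dense by Lemma \ref{lusin}, so $P(W)\subset\Lambda\cup(-\Lambda)$. One of these two closed sets has nonempty interior, and then so does the other.

The rest of the argument is standard. The interior $O$ of $\Lambda$ is open and invariant, and periodic orbits are dense in it. The stable and unstable manifolds of a periodic orbit in $O$ are contained in $O$. Local stable and unstable manifolds vary continuously on $\Lambda$, so $\overline O$ contains those of each of its points. Given $\xi\in\overline O$, the local center unstable manifold of $\xi$ thus lies in $\overline O$, and so do the local stable manifolds of its points. By invariance of domain, their union is a neighborhood of $\xi$. So $\overline O$ is open and closed. As $T_1M$ is connected, $\Lambda=T_1M$.
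\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Anosov's theorem \cite{An} gives (i)$\Rightarrow$(ii), and Theorem \ref{t:LRR} gives (ii)$\Rightarrow$(iii). Assume (iii), and let $\Lambda$ be the closure of the periodic orbits. It is nonempty, $\Lambda=-\Lambda$, and every axis is a $\Lambda$-geodesic.

In cases (a) and (b), apply Theorem \ref{local} with $U=T_1M$.

In case (c), let $\cC$ be a cone with a cut point and let $\theta\in T_1\tM$ be arbitrary. Apply Proposition \ref{coarse} to $x_i=\gamma_\theta(-r_i)$ and $y_i=\gamma_\theta(r_i)$. Along a subsequence, $r_i\to\infty$ and there are axes passing within distance $R_i=o(r_i)$ of both points. Corollary \ref{recognition}, with the times $-r_i<0<r_i$, gives $P(\theta)\in\Lambda$. Thus $\Lambda=T_1M$.

In case (d), Proposition \ref{closing} shows that every regular confined vector projects into $\Lambda$. By Lemma \ref{lusin} these vectors do not form a null set. So $\Lambda$ has positive measure, and Theorem \ref{t:BR} applies.
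\end{proof}

\begin{proof}[Proof of Corollary \ref{topological}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for every metric. Assume (iii). By Corollary \ref{centralizer}, $\Gamma$ does not contain $\ZZ^2$. It suffices to find a Morse element in $\Gamma$, since then (c) holds.

In the first case this is the hypothesis. In the second case, a compact nonpositively curved manifold of rank at least two has $\ZZ^2$ in its fundamental group, while one of rank one has a Morse element; see \cite{Ba} and \cite[Proposition 4.5]{KKL}. In the third case, $M$ is aspherical and $\Gamma$ does not contain $\ZZ^2$. By the classification of surfaces or the geometrization theorem \cite{AFW}, $\Gamma$ is Gromov hyperbolic, and its elements of infinite order are Morse.
\end{proof}

\end{document}
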